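\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\pol}{\mathbf{e}}
\newcommand{\kh}{\hat{\mathbf{k}}}
\newcommand{\GW}{{\rm GW}}

\begin{document}

\begin{center}
{\Large\bf An analytic gravitational wave background\\ from the hybrid waterfall}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hybrid inflation ends with the growth and merging of bubble-like structures, which leave a background of gravitational waves. The background falls in the band of interferometers only for very weak couplings or a very slow waterfall, where present predictions are dimensional estimates calibrated on the lattice. Here we compute it analytically, assuming that the vacuum energy is released locally in a time short compared with the bubble size. First, for free-streaming decay products, we obtain the wave amplitude as an exact functional of the surface on which the energy is released. The radiated energy is bounded by a Newtonian self-energy, for any geometry and velocity. Second, we determine this surface for a slow, weakly coupled waterfall. Its fronts are superluminal and the matter behind them is slow. Third, for locally isotropic decay products, we sum its non-Gaussian statistics exactly and find the spectrum with no fitted parameter. For a Higgs field with $N\geq3$ components the spectrum rises as $f$ and falls as $f^{2-N}$. It lies below the usual extrapolation by the $5/3$ power of a large logarithm, about two orders of magnitude, but can still reach $h^2\Omega_\GW\simeq10^{-12}$ at 1~Hz. For comparison, we also obtain the emission rate when the products form a fluid.
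\end{abstract}

\section{Introduction}

Gravitational waves (GW) produced in the early universe reach us almost without interacting. Their spectrum records the size and the motion of the structures that emitted them, and it may be our only access to the epoch at which inflation gave way to the hot Big Bang. To read this record we need to know how the spectrum depends on the parameters of the underlying theory.

In hybrid inflation~\cite{hybrid}, a Higgs field with expectation value $v$ becomes unstable when the inflaton crosses a critical point. Its long wavelength modes grow tachyonically~\cite{tachyonic} and form bubble-like structures~\cite{symmbreak}. Garc\'\i a-Bellido and Figueroa~\cite{source}, see also Ref.~\cite{GBFS}, simulated this process for couplings of order one. They found that a fraction $\rho_\GW/\rho_0\sim Gv^2$ of the vacuum energy goes into GW, and explained it with a quadrupole estimate for relativistic bubbles. They also suggested that low-scale models could be seen by BBO or DECIGO. The analytical treatment of the bubble stage was left open.

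A low frequency requires a small Higgs self-coupling $\lambda$ or a small inflaton velocity $V$ at the critical point. As $V\to0$, the bubbles become arbitrarily large compared with the Compton wavelength of the fields, and a lattice cannot contain both scales. In this paper we use that hierarchy to solve the problem analytically. On the scale of the bubbles, the vacuum energy is released suddenly, on a surface $t=t_b(\bx)$. We compute the GW emitted by an arbitrary surface of this kind, determine the surface from the field equations, and average over it. For the four-component Higgs field of Ref.~\cite{source} and free-streaming decay products, the estimate $Gv^2$ is replaced by
\begin{equation}\label{headline}
\frac{\rho_\GW}{\rho_0}=\frac{\pi}{32}\left[\pi^2-3-4\zeta(3)\right]
\frac{Gv^2}{(2V)^{2/3}}\left(\frac{4}{3L}\right)^{5/3},
\end{equation}
to leading order in $1/L$. Here $L$ is the logarithm of the tachyonic amplification, fixed by the couplings through Eq.~(\ref{Leq}). The full spectrum, for any number $N\geq3$ of Higgs components, is Eq.~(\ref{spectrum}).

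The steps leading to this result have different status. We \emph{assume} that the release of energy is rapid and locally isotropic, and that the products then either stream freely or form a perfect fluid. The surface is obtained from a gradient expansion, whose corrections we estimate but do not bound rigorously. The emission formula, the energy bound and the statistical averages are exact within the stated setting.

The study of GW from preheating began with Khlebnikov and Tkachev~\cite{KT}. The closest work to ours is that of Dufaux, Felder, Kofman and Navros~\cite{DFKN}. They obtained the scalings $f\propto\lambda^{1/4}V^{1/3}$ and $\Omega_\GW\propto Gv^2V^{-2/3}$ by dimensional arguments and compared them with simulations. Gauge fields were added in Ref.~\cite{gauge}, and a general rule of thumb for the amplitude was given in Ref.~\cite{GT}. The spectrum from the linear stage of a thermal spinodal instability was computed in Ref.~\cite{spinodal}. Recent studies of the non-linear stage of tachyonic transitions still rely on estimates and lattice fits~\cite{shocks,WS}, and Ref.~\cite{WS} points to the hierarchy of scales as a limitation of the simulations. We borrow three ideas from other contexts. The logarithmic time delay of the waterfall is known from studies of the curvature perturbation~\cite{Lyth}. The sum over particles emitted by a passing front underlies the bulk flow~\cite{bulk} and `sprinkler'~\cite{JSV} models of first order transitions. The emission by sound waves follows the sound shell model~\cite{SSM}. To our knowledge, the energy bound, the spectrum and its acoustic counterpart derived below are new.

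\section{Gravitational Wave Production}

We consider an inflaton $\chi$ and a Higgs field with $N$ real components $\phi_a$, with potential
\begin{equation}
U=\frac{\lambda}{4}\left(|\phi|^2-v^2\right)^2+\frac12g^2\chi^2|\phi|^2 .
\end{equation}
We write $m=\sqrt\lambda\,v$, so that the vacuum energy is $\rho_0=m^2v^2/4$, with $H^2=8\pi G\rho_0/3$ and $G=M_P^{-2}$. The inflaton crosses the critical point $\chi_c=m/g$ at $t=0$ with velocity $\dot\chi=-Vm\chi_c$. Its own potential enters only through $V$. As in Refs.~\cite{source,DFKN}, we treat gravity to linear order and neglect the expansion. This requires a waterfall shorter than a Hubble time and wavenumbers $k\gg H$.

Let $\pol_\pm=(\pol_1\pm i\pol_2)/\sqrt2$, where $\pol_1,\pol_2,\kh$ are orthonormal. The energy radiated by a stress tensor $T_{ij}$ is~\cite{Weinberg}
\begin{equation}\label{weinberg}
\begin{split}
E_\GW&=\frac{G}{2\pi^2}\int d\Omega\int_0^\infty k^2dk\sum_\pm|A_\pm|^2,\\
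A_\pm&=\int dt\,d^3x\;e^{ik(t-\kh\cdot\bx)}\,e_\pm^ie_\pm^j\,T_{ij}.
\end{split}
\end{equation}
Since $\pol_\pm\cdot\pol_\pm=0$, terms proportional to $\delta_{ij}$ do not contribute. We drop the helicity label when it is not needed.

\subsection{The conversion surface}

Suppose that the false vacuum persists until the time $t_b(\bx)$ and is then replaced by matter. We take the surface to be spacelike or null, so that
\begin{equation}
\bw\equiv\nabla t_b,\qquad w=|\bw|\leq1 .
\end{equation}
A bubble opens at each minimum of $t_b$, and its edge advances with speed $1/w$.

Before the surface, $T^{\mu\nu}=\rho_0\,{\rm diag}(1,-1,-1,-1)$, which does not radiate. The surface element is $d\Sigma_\nu=(1,-\bw)\,d^3x$. By energy-momentum conservation, the matter created on this element carries the four-momentum
\begin{equation}\label{flux}
dP^\mu=T^{\mu\nu}d\Sigma_\nu=\rho_0\,(1,\bw)\,d^3x .
\end{equation}
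Its centre of mass therefore moves with velocity $\bw$, whatever its composition. The faster the front, the slower the matter behind it.

\subsection{The transverse-traceless amplitude}

Let the products stream freely. They may be particles or short classical wave packets. A particle of energy $E$ and velocity $\bu$, created at $(t_b,\bx)$, has stress $Eu_iu_j$ along its world line. Integrating along this line, with the usual adiabatic switching off at late times, gives the contribution~\cite{Weinberg,JSV}
\begin{equation}\label{one}
\frac{i}{k}\,e^{ik(t_b-\kh\cdot\bx)}\,\frac{E\,(\pol\cdot\bu)^2}{1-\kh\cdot\bu}.
\end{equation}
The total energy created per unit volume is $\rho_0$, so
\begin{equation}\label{amp}
A=\frac{i\rho_0}{k}\int d^3x\;e^{ik(t_b(\bx)-\kh\cdot\bx)}\,\alpha(\bx,\kh),
\end{equation}
where $\alpha$ is the energy-weighted mean of $(\pol\cdot\bu)^2/(1-\kh\cdot\bu)$ over the particles created at $\bx$.

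Now suppose that these particles are isotropic in their centre of mass frame. Let $K^\mu=(1,\kh)$, and let $P^\mu=\sum p^\mu$ be their total momentum. The tensor $\sum p^\mu p^\nu/(K\cdot p)$ can then depend only on $P$, $K$ and the metric:
\begin{equation}
\sum\frac{p^\mu p^\nu}{K\cdot p}=b_1P^\mu P^\nu+b_2\left(P^\mu K^\nu+K^\mu P^\nu\right)+b_3K^\mu K^\nu+b_4\,\eta^{\mu\nu}.
\end{equation}
Contraction with $K_\nu$ must give $P^\mu$. Since $K$ is null, the coefficient of $P^\mu$ yields $b_1=1/(K\cdot P)$. Contraction with two polarization vectors removes the other three terms. Hence
\begin{equation}\label{iso}
\sum\frac{(\pol\cdot\bp)^2}{K\cdot p}=\frac{(\pol\cdot\mathbf P)^2}{K\cdot P},
\end{equation}
which is the familiar fact that a spherical explosion does not radiate. Together with Eq.~(\ref{flux}), this gives
\begin{equation}\label{alpha}
\alpha=\frac{(\pol\cdot\nabla t_b)^2}{1-\kh\cdot\nabla t_b}.
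\end{equation}

Equations~(\ref{amp}) and~(\ref{alpha}) express the GW amplitude through the geometry of the surface alone, to all orders in the velocity. The masses and spectra of the products have dropped out. By Eq.~(\ref{iso}), later isotropic decays do not change the result, and neither do collinear splittings of massless quanta.

Where $w=1$, the momentum~(\ref{flux}) is null. All the particles then move along $\bw$, and Eq.~(\ref{alpha}) holds without any assumption of isotropy. In particular, the choice $t_b=\min_j(t_j+|\bx-\bx_j|)$ reproduces the bulk flow model with walls moving at the speed of light~\cite{bulk}.

\subsection{The energy density in GW}

The total energy can be bounded without knowing the surface. With $y=1-\kh\cdot\bu$ we have
\begin{equation}
\frac{|\pol\cdot\bu|^2}{1-\kh\cdot\bu}=1-\frac12\left(y+\frac{1-u^2}{y}\right)\leq1-\sqrt{1-u^2}.
\end{equation}
Thus $|\alpha|\leq\kappa(\bx)$ in every direction, where $\kappa=1-\sqrt{1-w^2}$ for isotropic products. In this case $\rho_0\kappa$ is the density of bulk kinetic energy. For arbitrary free-streaming products we may take $\kappa=1$.

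We insert Eq.~(\ref{amp}) into Eq.~(\ref{weinberg}). Because $\alpha_-=\alpha_+^*$, the two helicities combine into one integral over all real $k$. We regulate it with a factor $e^{-\sigma^2k^2/2}$, which can be removed at the end by monotone convergence. The $k$ integral then gives
\begin{equation}\label{double}
E_\GW=\lim_{\sigma\to0}\frac{G\rho_0^2}{\pi}\int d^3x\,d^3x'\int d\Omega\;
\delta_\sigma\!\left(t_b-t_b'-\kh\cdot\br\right)\alpha\,\alpha'^* .
\end{equation}
Here primes refer to $\bx'$, $\br=\bx-\bx'$, and $\delta_\sigma$ is a normalized Gaussian of width $\sigma$. This function is positive and its angular integral is at most $2\pi/r$. Therefore
\begin{equation}\label{selfenergy}
E_\GW\leq2G\rho_0^2\int d^3x\,d^3x'\;\frac{\kappa(\bx)\,\kappa(\bx')}{|\bx-\bx'|}.
\end{equation}
For isotropic products, the radiated energy is at most four times the Newtonian binding energy of the bulk kinetic energy.

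Consider next a statistically homogeneous and isotropic conversion, in which the values of $(t_b,\alpha)$ at two points further apart than $R$ are independent. The mean $\langle e^{ikt_b}\alpha\rangle$ vanishes, because it acquires a phase under rotations about $\kh$. Pairs with $r>R$ therefore drop out of the average of Eq.~(\ref{double}). For the remaining pairs we use $\langle\kappa\kappa'\rangle\leq\langle\kappa^2\rangle$ and $\int_{r<R}d^3r/r=2\pi R^2$, and obtain
\begin{equation}\label{bound}
\frac{\rho_\GW}{\rho_0}\leq\frac32\,(HR)^2\,\langle\kappa^2\rangle\leq\frac32\,(HR)^2 .
\end{equation}
If the dependence has tails, let $b(r)$ be the total variation norm of the difference between the joint law at separation $r$ and the product law. The angular integral in Eq.~(\ref{double}) is bounded by $2\pi/r$ and has zero mean under the product law. So the last bound in Eq.~(\ref{bound}) still holds, with $R^2=2\int_0^\infty r\,b(r)\,dr$.

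For sudden conversion into free-streaming matter, the estimate $G\rho_0R^2$ of Refs.~\cite{source,DFKN,GT} is thus an inequality with an explicit constant. It includes all multipoles, all frequencies and any number of bubbles. For isotropic products it also shows that the estimate can be reached only if the matter is relativistic, since $\kappa\simeq w^2/2$ at small $w$.

We will also need the spectrum. For an ensemble that is parity invariant as well, Eqs.~(\ref{weinberg}) and~(\ref{amp}) give
\begin{equation}\label{Omega}
\Omega_*(k)\equiv\frac1{\rho_0}\frac{d\rho_\GW}{d\ln k}
=\frac{3H^2k}{2\pi^2}\int d^3r\;e^{-i\bk\cdot\br}
\left\langle e^{ik(t_b-t_b')}\,\alpha\,\alpha'^*\right\rangle .
\end{equation}

\section{The slow waterfall}

We now determine $t_b(\bx)$. In terms of $s=2m^2(1-\chi/\chi_c)$ and $\Phi_a=\sqrt2\,gm\,\phi_a$, the field equations are
\begin{equation}\label{full}
\begin{split}
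\ddot s-\nabla^2s&=|\Phi|^2\left(1-\frac{s}{2m^2}\right),\\
\ddot\Phi_a-\nabla^2\Phi_a&=\left(s-\frac{s^2}{4m^2}-\frac{|\Phi|^2}{2g^2v^2}\right)\Phi_a .
\end{split}
\end{equation}
Initially $s=M^3t$, with $M=(2V)^{1/3}m$. We work in the regime
\begin{equation}\label{regime}
gm\ll M\ll m_*\equiv\min(m,gv).
\end{equation}
The first inequality says that the classical rolling of the inflaton dominates over its quantum fluctuations~\cite{DFKN}. The second says that the waterfall is slow, and will be sharpened in Eq.~(\ref{thin}). While $s$ and $|\Phi|$ are small compared with $m_*^2$, the right-hand sides of Eq.~(\ref{full}) reduce to $|\Phi|^2$ and $s\Phi_a$.

\subsection{Tachyonic growth}

The linear stage is well known~\cite{symmbreak}. With $\tau=Mt$, the vacuum modes are Airy functions,
\begin{equation}
|\phi_k|^2=\frac{\pi}{2M}\left({\rm Ai}^2+{\rm Bi}^2\right)\!\left(\tau-k^2/M^2\right),
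\end{equation}
and the amplified modes form a classical Gaussian field. Around a late time $t_*=\tau_*/M$ we define
\begin{equation}\label{scales}
L=\frac43\tau_*^{3/2},\qquad\mu=M\tau_*^{1/2},\qquad
\ell=\frac{2\tau_*^{1/4}}{M},\qquad\epsilon=\frac1{\mu\ell}=\frac1{\sqrt{3L}}.
\end{equation}
At fixed $k\ell$ and $\theta=\mu(t-t_*)$, the asymptotic form of Bi gives
\begin{equation}
|\phi_k|^2=\frac{e^{L+2\theta}}{2\mu}\,e^{-k^2\ell^2/2}\left[1+O(\epsilon^2)\right].
\end{equation}
So $\mu$ is the growth rate and $\ell$ is the correlation length. After a large amplification, the field is smooth over many growth times.

We choose $t_*$ as the time at which each $\Phi_a$ has variance $\mu^4$ in the linear theory, which is when backreaction sets in. Integrating over $k$, this condition reads
\begin{equation}\label{Leq}
e^L=(6\pi L)^{3/2}\left(\frac{3L}{4}\right)^{2/3}\frac{(2V)^{2/3}}{g^2}.
\end{equation}
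By Eq.~(\ref{regime}), $L$ is large and $\epsilon$ is small. The linear solution is $\Phi_a=\mu^2e^\theta\psi_a(\bx/\ell)$, where the Gaussian fields $\psi_a$ have covariance
\begin{equation}\label{cov}
\langle\psi_a(\br)\psi_b(0)\rangle=\delta_{ab}\,\gamma(r),\qquad\gamma(r)=e^{-r^2/2}.
\end{equation}

\subsection{Bubble formation}

In the variables $\theta$ and $\bx/\ell$, each Laplacian in Eq.~(\ref{full}) carries a factor $\epsilon^2$. The initial drift of the inflaton is equally small, since $s/\mu^2=1+4\epsilon^2\theta$ in the linear stage. At leading order each point therefore evolves on its own, with the Higgs field keeping its direction. The functions $Y=s/\mu^2$ and $Z=|\Phi|/\mu^2$ obey
\begin{equation}\label{ode}
Y''=Z^2,\qquad Z''=YZ,
\end{equation}
with $Y\to1$ and $Z\sim|\psi|e^\theta$ as $\theta\to-\infty$. This system is autonomous, so the solutions at different points are the same function of $\theta+\ln|\psi|$.

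This function blows up in finite time. Indeed $Y\geq1$, so $Z$ increases without bound. The difference $X=Y-Z$ satisfies $X''=-ZX$. It follows that $X^2+X'^2/Z$ decreases from its initial value of one, and so $|X|\leq1$. Then $Z''=Z^2+O(Z)$, and both $Y$ and $Z$ diverge as $6/(\theta_0-\theta-\ln|\psi|)^2$, with $\theta_0$ a constant. The blow-up time is
\begin{equation}\label{surface}
t_b(\bx)={\rm const}-\frac1\mu\ln|\psi(\bx/\ell)| .
\end{equation}
This is the time delay of Ref.~\cite{Lyth}, here on subhorizon scales. The gradient terms remain small near the blow-up. For fields written as functions of $t-t_b(\bx)$ and $\bx$, the wave operator becomes
\begin{equation}
(1-w^2)\,\partial_t^2+\left(\nabla^2t_b+2\bw\cdot\nabla\right)\partial_t-\nabla^2 .
\end{equation}
Each correction is of order $\epsilon^2$, and none is more singular than $\partial_t^2$.

From Eq.~(\ref{surface}), $\bw=-\epsilon\nabla\ln|\psi|$ in units $\ell=1$. The field $\psi$ and its gradient are independent at a given point, and $\langle|\psi|^{-2}\rangle=1/(N-2)$. Hence
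\begin{equation}\label{wrms}
\langle w^2\rangle=\frac{3\epsilon^2}{N-2}=\frac1{(N-2)L}.
\end{equation}
At weak coupling the bubble edges are superluminal phase fronts, and the matter they leave behind is non-relativistic. The expansion fails in the cores $|\psi|\lesssim\epsilon$, where $w$ approaches one. These occupy a fraction of order $\epsilon^N$ of space. For $N=1,2$ they surround walls and strings, and the average~(\ref{wrms}) diverges. We therefore restrict ourselves to $N\geq3$.

The blow-up is cut off when $t_b-t\sim1/m_*$, where the neglected terms of Eq.~(\ref{full}) take over. Before then, the stress tensor differs from that of the false vacuum by a fraction at most of order $[m_*(t_b-t)]^{-6}$. The energy is thus released at $t_b$, into oscillations of microscopic frequency. These oscillations fragment into short waves~\cite{tachyonic,symmbreak} or decay into other fields.

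At this point we make our physical assumption: after a time $\Delta t$, the products are isotropic in their local rest frame. In the rest of this section they then stream freely. During $\Delta t$ the stresses are bounded by the energy density, and energy moves by at most a distance $\Delta t$. Both effects change $\alpha$ by at most $O(k\Delta t)$, to be compared with $\alpha\sim\epsilon^2$. For $k\sim1/\ell$, the conversion can therefore be treated as sudden if
\begin{equation}\label{thin}
\Delta t\ll\epsilon^2\ell=\frac1{2\,(2V)^{1/3}\,\tau_*^{5/4}\,m}.
\end{equation}
The right-hand side grows without limit, in units of $1/m$, as $V\to0$ at fixed $L$. We do not derive $\Delta t$ here. It may be unusually long at $g^2=2\lambda$, where the homogeneous trajectory $s=|\Phi|$ returns to the critical point.

\subsection{Bubble collisions}

Let $q=k\ell$ and $D=\pol\cdot\nabla$, and measure distances in units of $\ell$. At fixed $q$ and leading order in $\epsilon$, the phase $e^{ik(t_b-t_b')}$ in Eq.~(\ref{Omega}) is one and $\alpha=\epsilon^2S$, with $S=(D\ln|\psi|)^2$. Thus
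\begin{equation}\label{Sigma}
\Omega_*=\frac{3}{2\pi^2}(H\ell)^2\epsilon^4\,q\,\Sigma(q),\qquad
\Sigma(q)=\int d^3r\;e^{-iq\kh\cdot\br}\langle S(\br)S^*(0)\rangle .
\end{equation}
The regular corrections start at relative order $\epsilon^2$. This is because reversing the signs of $t_b$ and $\kh$, and conjugating $\pol$, only conjugates the integral in Eq.~(\ref{amp}). In the cores we still have $|\alpha|\leq1$, so their relative weight is of order $\epsilon^{N-2}$. For $N=4$ we therefore expect corrections of order $1/L$, up to a logarithm.

The field $\ln|\psi|$ is strongly non-Gaussian, and $\Sigma$ is not the convolution of two power spectra. We compute it exactly by expanding in Wick polynomials~\cite{Janson}. Put $W=\ln|\psi|$ and $\nu=N-2$, and let $\partial_a$ and $\partial^2$ denote derivatives in field space. Since $\partial^2W=\nu/|\psi|^2$,
\begin{equation}\label{Fab}
S=F_{ab}\,D\psi_aD\psi_b,\qquad
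F_{ab}=\frac{\psi_a\psi_b}{|\psi|^4}=\frac12\left(\frac{\delta_{ab}}{\nu}\,\partial^2W-\partial_a\partial_bW\right).
\end{equation}
For $N\geq3$ this identity also holds for distributional derivatives.

The Wick expansion of a function $W(\psi)$ has the same coefficients as the Taylor series of $\langle W(\psi+\xi)\rangle$ in $\xi$. Writing $|\psi+\xi|^{-2}$ as an integral of Gaussians, we find
\begin{equation}
\left\langle|\psi+\xi|^{-2}\right\rangle=\frac12\int_0^1dz\,(1-z)^{N/2-2}e^{-z|\xi|^2/2}
=\frac1\nu\sum_{n\geq0}\frac{(-|\xi|^2/2)^n}{(N/2)_n},
\end{equation}
where $(x)_n=\Gamma(x+n)/\Gamma(x)$. We invert the Laplacian using $\partial^2|\xi|^{2n}=2n(2n+\nu)|\xi|^{2n-2}$, and obtain
\begin{equation}\label{Wn}
W=\langle W\rangle+\sum_{n\geq1}:\!W_n(\psi)\!:\,,\qquad
W_n(\xi)=\frac{(-1/2)^{n-1}}{4n\,(N/2)_n}\,|\xi|^{2n}.
\end{equation}

For homogeneous polynomials $P,Q$ of the same degree, define the scalar product $(P,Q)=P(\partial)Q$. The correlator of $:\!P(\psi(\br))\!:$ with $:\!Q(\psi(0))\!:$ is $\gamma^{\deg P}(P,Q)$, and different degrees are uncorrelated. In this scalar product $\partial_a$ is adjoint to multiplication by $\xi_a$, so $(\partial_aP,\partial_aQ)=(\deg P)(P,Q)$. Let $j=2n$ and $B_n=\partial^2W_n/\nu$. Then
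\begin{equation}\label{norms}
\begin{split}
\|W_n\|^2&=\beta_n\equiv\frac{n!}{4n^2(N/2)_n},\qquad
\|B_n\|^2=\frac{j(j+\nu)}{\nu^2}\,\beta_n,\\
\|\partial^2B_n\|^2&=(j-2)(j-2+\nu)\,\|B_n\|^2 .
\end{split}
\end{equation}

At coincident points, $D\psi$ has no contraction with $\psi$. It also has none with itself, because $\pol\cdot\pol=0$. The part of $S$ of Wick degree $2n$ is therefore given by Eq.~(\ref{Fab}) with $F_{ab}$ replaced by the Wick ordering of $F^n_{ab}=\frac12(\delta_{ab}B_n-\partial_a\partial_bW_n)$. With $y=|\pol\cdot\br|^2=r_\perp^2/2$, the contractions between the two points are, for each component,
\begin{equation}
\begin{split}
&\langle D\psi(\br)\,D^*\psi(0)\rangle=(1-y)\gamma,\\
&\langle D\psi(\br)\,\psi(0)\rangle\,\langle\psi(\br)\,D^*\psi(0)\rangle=-y\gamma^2 .
\end{split}
\end{equation}
Two, one or none of the gradients at $\br$ can pair with a gradient at the origin. Collecting the three cases,
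\begin{equation}\label{corr}
\langle S(\br)S^*(0)\rangle=\sum_{n\geq1}e^{-nr^2}\left[2(1-y)^2I_0-4y(1-y)I_1+y^2I_2\right],
\end{equation}
where
\[
I_0=(F^n_{ab},F^n_{ab}),\quad I_1=(\partial_dF^n_{ab},\partial_bF^n_{ad}),\quad
I_2=(\partial_c\partial_dF^n_{ab},\partial_a\partial_bF^n_{cd}).
\]
Inserting $F^n_{ab}$ and using $(B_n,\partial^2W_n)=\nu\|B_n\|^2$ gives
\begin{equation}\label{Is}
\begin{split}
4I_0&=(2-\nu)\|B_n\|^2+j(j-1)\beta_n,\\
4I_1&=(j-2)\left[(1-2\nu)\|B_n\|^2+j(j-1)\beta_n\right],\\
4I_2&=(j-2)\left[(j-2+7\nu-2\nu j)\|B_n\|^2+j(j-1)(j-3)\beta_n\right].
\end{split}
\end{equation}

The variance of $S$ is infinite for $N=3,4$, so the series needs a justification. Fix $r>0$ and multiply all contractions between the two points by a parameter $z$. The joint law of $\psi(\br)$ and $\psi(0)$ is non-degenerate for $|z|\leq1$, so the correlator is real analytic there. Its Taylor series is Eq.~(\ref{corr}) with factors $z^{2n}$. By Eq.~(\ref{Is}), $I_i=O(n^{1+i-N/2})$, so this series converges for $|z|<1/\gamma$ and represents the correlator at $z=1$. The same estimate shows that the absolute value of the $n$-th term has an integral over $\br$ of order $n^{-(N+1)/2}$. We may therefore Fourier transform term by term.

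The integral along $\kh$ gives $\sqrt{\pi/n}\,e^{-q^2/4n}$. The transverse integral, with $d^2r_\perp=2\pi\,dy$ and weight $e^{-jy}$, gives $2\pi J_n/j^3$, where
\begin{equation}
\begin{split}
J_n&=2(j^2-2j+2)I_0-4(j-2)I_1+2I_2\\
&=\frac j2\left[(\nu+1)j-3\nu\right]\|B_n\|^2+\frac{j^2}2(j-1)\beta_n\\
&=\frac{8n^2\beta_n}{\nu^2}\left[(\nu+1)n^2+\nu(\nu-1)n-\nu^2\right].
\end{split}
\end{equation}
Hence $\Sigma=\frac12\pi^{3/2}\sum_nC_ne^{-q^2/4n}$, with $C_n$ given below, and we arrive at our main result:
\begin{equation}\label{spectrum}
\boxed{\begin{aligned}
\Omega_*(k)&=\frac{3}{4\sqrt\pi}\,(H\ell)^2\epsilon^4\;k\ell\sum_{n=1}^\infty C_n\,e^{-k^2\ell^2/4n},\\
C_n&=\frac{n!}{(N/2)_n}\,\frac{(N-1)n^2+(N-2)(N-3)n-(N-2)^2}{(N-2)^2\,n^{7/2}}.
\end{aligned}}
\end{equation}
It applies for $H\ll k\ll\mu$. By Eq.~(\ref{scales}), the prefactor is
\begin{equation}\label{prefactor}
(H\ell)^2\epsilon^4=\frac\pi6\,\frac{Gv^2}{(2V)^{2/3}}\left(\frac4{3L}\right)^{5/3}.
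\end{equation}

\subsection{The shape of the spectrum}

All the $C_n$ are positive and their sum converges, so the spectrum is linear in $k$ below the peak. This slope is common to free-streaming sources~\cite{bulk,JSV}. Above the peak, large $n$ dominate and the sum can be replaced by an integral. Using $C_n\simeq(N-1)\Gamma(N/2)\,\nu^{-2}n^{-(N+1)/2}$ and the duplication formula for $\Gamma$, we find
\begin{equation}\label{tail}
\Omega_*\simeq\frac{3\,(N-1)!}{2\,(N-2)^2}\,(H\ell)^2\epsilon^4\,(k\ell)^{2-N},\qquad1\ll k\ell\ll\epsilon^{-1}.
\end{equation}
The tail comes from the neighbourhoods of near-zeros of $\psi$, which are the last regions to convert. Its slope counts the components of the Higgs field. The window in Eq.~(\ref{tail}) widens only as $\sqrt L$, so in practice one should use the full series.

Two independent checks are available. For $N=6$, Eq.~(\ref{Is}) gives $I_0=(7n-6)/[16n(n+1)(n+2)]$. Equation~(\ref{corr}) then sums to $1/4$ at $r=0$, which is the direct value $\langle|S|^2\rangle=2\langle|\psi|^{-4}\rangle$. For $N=3$, the tail can be computed from the isolated zeros of $\psi$. A zero with Jacobian matrix $\mathcal J$ contributes $\pi^2(\mathcal J\pol)^2/(q\,|\mathcal J\pol_1\times\mathcal J\pol_2|)$ to the Fourier transform of $S$. Averaging its squared modulus with the Kac--Rice weight $(2\pi)^{-3/2}|\det\mathcal J|$ gives $\Sigma\simeq2\pi^2/q^2$, in agreement with Eq.~(\ref{tail}).

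For $N=4$ the coefficients are
\begin{equation}
C_n=\frac{3n^2+2n-4}{4(n+1)\,n^{7/2}},
\end{equation}
and the maximum is $\Omega_*\simeq0.16\,(H\ell)^2\epsilon^4$, at $k\ell\simeq2.0$. Integrating over $\ln k$,
\begin{equation}
\begin{split}
\frac{\rho_\GW}{\rho_0}&=\frac3{16}(H\ell)^2\epsilon^4\sum_{n\geq1}\left[\frac6{n^2}-\frac4{n^3}-\frac3{n(n+1)}\right]\\
&=\frac3{16}\left[\pi^2-4\zeta(3)-3\right](H\ell)^2\epsilon^4 .
\end{split}
\end{equation}
With Eq.~(\ref{prefactor}), this is Eq.~(\ref{headline}).

\section{Gravitational Waves from Sound}

For comparison, we now suppose that the products thermalize within $\Delta t$ into a radiation fluid, with sound speed $c_s=1/\sqrt3$. Equation~(\ref{flux}) says that the normal to the surface is an eigenvector of the fluid stress tensor, with eigenvalue $\rho_0$. The fluid is therefore created with uniform proper density and with velocity $\nabla t_b$. To first order in $\epsilon$, and counting $t$ from the conversion, its velocity is
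\begin{equation}
\bw(\bp,t)=i\bp\;t_b(\bp)\cos(c_spt).
\end{equation}
These sound waves source GW through $T_{ij}=\frac43\rho_0w_iw_j$, as in Ref.~\cite{SSM}. In our case their spectrum needs no modelling. By Eqs.~(\ref{surface}) and~(\ref{norms}), the covariance of $t_b$ is $\mu^{-2}\sum_n\beta_n\gamma^{2n}$, so its power spectrum is
\begin{equation}\label{Pb}
P_b(p)=\frac{\pi^{3/2}\ell^3}{\mu^2}\,\mathcal B(p\ell),\qquad
\mathcal B(q)=\sum_{n\geq1}\frac{\beta_n}{n^{3/2}}\,e^{-q^2/4n}.
\end{equation}
We cut off the sound waves smoothly at a wavenumber much larger than $k$, as viscosity would. The cutoff does not enter the result.

With $p'=|\bk-\bp|$, the Gaussian contractions contribute to $\langle|A|^2\rangle$, per unit volume and for each helicity,
\begin{equation}
\frac{32}9\rho_0^2\int\frac{d^3p}{(2\pi)^3}\,\frac{p_\perp^4}4\,P_b(p)P_b(p')
\left|\int_0^tdt'\,e^{ikt'}\cos(c_spt')\cos(c_sp't')\right|^2 .
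\end{equation}
Since $c_s|p-p'|<k$, only the sum frequency can resonate. At late times the last factor becomes $(\pi t/8)\,\delta\big(k-c_s(p+p')\big)$. On the resonance we write $p,p'=k(\sqrt3\pm z)/2$ with $|z|\leq1$, so that $p_\perp^2=k^2(1-z^2)/2$. Using $d^3p=2\pi pp'\,dp\,dp'/k$, we obtain
\begin{equation}\label{sound}
\begin{split}
\Omega_*^{\rm sound}\simeq{}&\frac{\sqrt3}{768}\,(H\ell)^2\epsilon^4\,\frac t\ell\;q^9\int_{-1}^1dz\,(3-z^2)(1-z^2)^2\\
&\times\mathcal B\!\left(\frac{\sqrt3+z}2\,q\right)\mathcal B\!\left(\frac{\sqrt3-z}2\,q\right).
\end{split}
\end{equation}

It remains to show that the connected four-point function of $t_b$ does not change this rate. Four points of diameter $d$ can be split into two groups at least $d/3$ apart. Multiply the covariances between the groups by a parameter $z\in[0,1]$. The fourth cumulant vanishes at $z=0$. The $z$ derivative of each moment is a sum of terms containing one such covariance, two factors $\partial_aW$ and at most two factors $W$. All moments of $W$ are finite, and $|\partial W|=1/|\psi|$ has finite moments of every order below $N$. For $N\geq3$, H\"older's inequality therefore bounds the cumulant by a constant times $e^{-d^2/18}$, in units $\ell=1$.

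The trispectrum is consequently smooth. Moreover, $c_s(p+p')$ has no critical point on the resonant surface. The contribution from a neighbourhood of the resonance thus decays rapidly in the corresponding time variable, while the non-resonant time integrals are bounded. The connected part stays bounded as $t\to\infty$, and Eq.~(\ref{sound}) is the whole term linear in $t$.

For $N=4$, Eq.~(\ref{sound}) has its maximum near $k\ell=4$, where it is about $0.12\,(H\ell)^2\epsilon^4\,t/\ell$. A fluid therefore gives a larger signal than free streaming once $t\gg\ell$, at about twice the frequency. Linear acoustics applies for $t$ short compared with the non-linear time $\ell/\langle w^2\rangle^{1/2}$, which is $\ell\sqrt{2L}$ for $N=4$. The final amplitude depends on the later non-linear evolution, which we have not computed.

\section{Conclusions}

We have computed the GW emitted by the bubble stage of a slow hybrid waterfall, for a rapid and locally isotropic release of the vacuum energy. For free-streaming products, the emission depends only on the conversion surface and obeys the bounds~(\ref{selfenergy}) and~(\ref{bound}). At weak coupling the surface is the logarithm of the modulus of a Gaussian field, and the spectrum is Eq.~(\ref{spectrum}). For a fluid, the same surface gives the growth law~(\ref{sound}).

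To find the signal today, we assume that radiation domination begins promptly, with $100$ relativistic degrees of freedom at thermalization. The standard redshift factors are then $f=4.6\times10^{10}\,{\rm Hz}\;k/\rho_0^{1/4}$ and $h^2\Omega_\GW=1.64\times10^{-5}\,\Omega_*$. For $N=4$, the peak of Eq.~(\ref{spectrum}) lies at
\begin{equation}\label{today}
\begin{split}
f_{\rm peak}&\simeq8.3\times10^{10}\,{\rm Hz}\;\lambda^{1/4}\,V^{1/3}\left(\frac4{3L}\right)^{1/6},\\
h^2\Omega_\GW^{\rm peak}&\simeq8.5\times10^{-7}\;V^{-2/3}\left(\frac v{M_P}\right)^2\left(\frac4{3L}\right)^{5/3}.
\end{split}
\end{equation}
The estimates of Ref.~\cite{DFKN} have the same powers of $\lambda$, $V$ and $v$. Their coefficients are $7\times10^{10}$~Hz and $10^{-6}$, and they contain no factors of $L$. The suppression found here has a simple origin. A long amplification makes the bubbles somewhat larger, $\ell^2\propto L^{1/3}$, but it makes the matter much slower, $\langle w^2\rangle^2\propto L^{-2}$.

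Equation~(\ref{today}) should not be applied at moderate velocities. For $V=10^{-3}$, a value used in Ref.~\cite{DFKN}, the right-hand side of Eq.~(\ref{thin}) is below $1/m$ and the conversion is not sudden. Our result covers the opposite limit, and it has not been tested against simulations.

As an example, take $\lambda=g^2=10^{-18}$, $V=5\times10^{-19}$ and $v=10^{-8}M_P$. Then $M=10^{-6}m=10^3gm$, and Eq.~(\ref{Leq}) gives $L\simeq25$. The waterfall lasts a tenth of a Hubble time, the r.m.s.\ velocity is $0.14$, and Eq.~(\ref{thin}) requires only $m\Delta t\ll4\times10^4$. At leading order we find
\begin{equation}
f_{\rm peak}\simeq1.3\ {\rm Hz},\qquad h^2\Omega_\GW^{\rm peak}\simeq1\times10^{-12}.
\end{equation}
Corrections from finite $L$ and from the expansion may amount to tens of per cent, and we have not embedded these parameters in a complete model of inflation. The amplitude is about $150$ times smaller than the earlier extrapolation, but it remains within the planned reach of BBO and DECIGO. The shape of such a background would carry information on the number of Higgs components, and on whether the decay products streamed freely or formed a fluid.

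\end{document}
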